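\documentclass[aps,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Prob}{Prob}

\begin{document}

\title{Narrow resonances and long delay times in a finite chain\\ at arbitrary disorder strength and coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the exponentially narrow resonances of a long Anderson chain attached to a lead, assuming neither weak disorder nor weak coupling. For bounded site energies with a density, we prove an asymptotic formula for the average density of resonances, prefactor included. It holds uniformly over the $1/\Gamma$ regime, its finite-size cutoff and the far tail. The same is done for the joint distribution of the reflection phase and the Wigner delay time. This extends the Gurevich--Shapiro relation between the two quantities to arbitrary coupling, with no adjustable parameter. The far tail is governed by the generalized Lyapunov exponent and is not log-normal.
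\end{abstract}

\maketitle

\section{Introduction}

When a disordered chain is attached to a lead, its localized states leak out and become resonances, with complex energies $E_r-\frac i2\Gamma$. In a scattering experiment they appear as peaks of the Wigner delay time $\tau=d\theta/dE$, where $\theta$ is the reflection phase and $\hbar=1$. The simplest example is an isolated resonance on top of a background phase $\theta_0$:
\begin{equation}
\tau=\frac{\Gamma}{(E-E_r)^2+\Gamma^2/4}=\frac4\Gamma\cos^2\frac{\theta-\theta_0}{2}.
\end{equation}
The delay exceeds a given value $\tau$ in an energy interval of length $(4\Gamma/\tau-\Gamma^2)^{1/2}$. Suppose that the peaks do not overlap, and that the average density of resonances (DOR) $\langle\rho(E,\Gamma)\rangle$ is proportional to $\Gamma^{s-1}$. Integration over $\Gamma$ then suggests that the delay time distribution $P(\tau)$ obeys
\begin{equation}
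\langle\rho(E,\Gamma)\rangle\simeq\frac{8}{B(s+\frac12,\frac12)\,\Gamma^3}\;P\Big(\tau=\frac4\Gamma\Big),
\label{beta}
\end{equation}
where $B$ is Euler's beta function. This estimate neither determines $s$ nor controls the overlaps. Below we prove Eq.~(\ref{beta}) for a disordered chain, find $s$ as a function of $\Gamma$ and of the length $N$, and compute both sides.

Narrow resonances in disordered chains have been studied by many authors \cite{TF,TG,KS,GS,Klopp,FM,Fyo}, and so have long delay times \cite{CT,BH}. Reference \cite{BH} contains a Breit--Wigner argument of the above type. For a semi-infinite, weakly coupled chain, Kunz and Shapiro \cite{KS} found $\langle\rho\rangle\simeq\nu\xi/2\Gamma$, where $\nu$ is the density of states and $\xi$ the localization length. For a finite chain, Gurevich and Shapiro \cite{GS} derived the relation (see also \cite{OF})
\begin{equation}
\langle\rho(E,\Gamma)\rangle=\frac{T^2}{\Gamma^3}\,P^{(1)}\Big(\theta=\pi,\tau=\frac T\Gamma\Big),\qquad T\ll1 .
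\label{GS}
\end{equation}
Here $T$ is the transmission coefficient of the contact, and $P^{(1)}$ is the joint distribution of $\theta$ and $\tau$ at perfect coupling. To describe an ideal contact they replaced $T$ by a fitted constant, close to $2.7$. They also argued that for $\Gamma\ll e^{-2N/\xi}$ the DOR is log-normal, both at weak and at strong disorder.

Later work followed two lines. Klopp \cite{Klopp} proved Poisson statistics for the resonances at fixed disorder and ideal contact. His result gives the $1/\Gamma$ law on a coarse logarithmic scale, but not the shape of the cutoff or of the tail. Fyodorov and Meibohm \cite{FM} found the DOR of a semi-infinite sample with a weak white noise potential. Fyodorov \cite{Fyo} extended this to finite length and arbitrary $T$, and obtained the cutoff and a tail of log-normal type. His work is the closest to ours. Its asymptotic results rely on phase averaging, and thus require $\xi$ to be much larger than the wavelength.

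In the present paper the disorder strength and the coupling are arbitrary, and no phase averaging is made. The main result is given by Eqs.~(\ref{profile})--(\ref{mainP}). Several of our tools are borrowed. Trading site energies for ratios of wave amplitudes goes back to Kunz and Souillard \cite{KSou}, and the gluing of two solutions at a localization center appears in \cite{RV}. Kac--Rice formulas for the DOR are given in \cite{Fyo}. The spectral method for products of real random matrices is due to \cite{LP}, and it has produced sharp large deviation estimates for such products \cite{XGL} and for their partial sums \cite{BCDZ}.

Section \ref{model} introduces the model and its transfer operator. In Section \ref{exact} the DOR and the delay time distribution are expressed exactly through one functional of the disorder. Section \ref{growth} deals with the growth of solutions at a slightly complex energy, and Section \ref{dor} uses this to evaluate the functional. The relation between resonances and delay times is obtained in Section \ref{relation}. Section \ref{strong} treats strong disorder.

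\section{The tight binding model and its transfer operator\label{model}}

The chain occupies the sites $n=1,\dots,N$ and the lead the sites $n\le0$. All hopping amplitudes equal $1$, except the one between sites $0$ and $1$, which equals $\sqrt\eta$. The coupling $\eta>0$ is fixed, and $\eta=1$ is the ideal contact. The site energies $\epsilon_n$ in the chain are independent, with density $q(\epsilon)$. We assume that $q$ is bounded, compactly supported, continuous almost everywhere, and bounded below by a positive constant near $\epsilon=0$. A box distribution of any width qualifies.

Let $\psi_0$ denote $\sqrt\eta$ times the amplitude on the last site of the lead. At energy $z=-2\cos k(z)$, with $0<\re k<\pi$, we have
\begin{equation}
\psi_{n+1}+\psi_{n-1}=(\epsilon_n-z)\psi_n\quad(1\le n\le N),\qquad\psi_{N+1}=0 .
\label{schr}
\end{equation}
The lead only fixes the direction of the vector $(\psi_1,\psi_0)$. For a resonance, $z=E-\frac i2\Gamma$, the wave in the lead is $e^{-ikn}$. For scattering at a real energy $E$ it is $e^{ikn}+e^{i\theta-ikn}$. The respective directions are
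\begin{equation}
v_{\rm out}(z)=\big(1,\eta e^{ik(z)}\big),\qquad v_\theta=\re\big[e^{i(\theta/2-k)}v_{\rm out}(E)\big].
\label{vectors}
\end{equation}
When no argument is shown, $k$ and $v_{\rm out}$ are taken at $E$, and we put $J=\eta\sin k$. The DOR is $\rho(E,\Gamma)=\sum_i\delta(E-E_i)\delta(\Gamma-\Gamma_i)$, and $P(\theta,\tau)$ is the joint density of the phase and the delay at coupling $\eta$. All estimates below are uniform for $E$ in a compact subset of $(-2,2)$. The letter $C$ denotes constants whose value may change from line to line.

We introduce the transfer matrices and the transfer operator,
\begin{equation}
A(\epsilon)=\begin{pmatrix}\epsilon-z&-1\\1&0\end{pmatrix},\qquad M_n(z)=A(\epsilon_n)\cdots A(\epsilon_1),\qquad(\mathcal L_sf)(x)=\langle f(Ax)\rangle_{z=E}.
\end{equation}
The operator acts on continuous even functions of $x\in\mathbb R^2\setminus\{0\}$ which are homogeneous of degree $2s$. We identify them with functions of the direction of $x$. Then $\mathcal L_s$ is analytic in $s$ and norm continuous in $E$. Its spectral properties are of a standard kind \cite{LP,HH}, and for our $q$ they can be checked directly.

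If $x_1\ne0$, the direction of $Ax$ has an absolutely continuous law, which depends continuously on $x$ in total variation. The exceptional direction $(0,1)$ is mapped to $(1,0)$. Hence $\mathcal L_s^2$ is compact. For small $\epsilon$ the matrix $A(\epsilon)$ is conjugate to a rotation, whose angle is strictly monotonic in $\epsilon$. For large $n$, therefore, $A(\epsilon)^nx$ sweeps all directions as $\epsilon$ varies, and $\mathcal L_s^n$ is strictly positive for real $s$. By the Krein--Rutman theorem there is a simple dominant eigenvalue
\begin{equation}
\kappa(s)=e^{\Lambda(s)},\qquad\Lambda(s)=\lim_{n\to\infty}\frac1n\ln\big\langle\|M_n(E)\|^{2s}\big\rangle .
\end{equation}
Its eigenfunction is positive, and its eigenmeasure $\mu_s$, defined on unit vectors up to sign, has full support and no atoms. The function $\Lambda$ is the generalized Lyapunov exponent \cite{Tex}. It is analytic and convex, and $\Lambda'(0)=2/\xi>0$ by Furstenberg's theorem \cite{Fur}.

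For real $\omega\neq0$ the spectral radius of $\mathcal L_{s+i\omega}$ is smaller than $\kappa(s)$. Otherwise there would be an eigenvalue of modulus $\kappa(s)$. By the equality case of the triangle inequality, the phase $f$ of its eigenfunction would obey $f(Ax)={\rm const}\cdot f(x)$ for all $\epsilon$ in the support of $q$. Then $f$ would be invariant under $A(\epsilon)A(\epsilon')^{-1}$ and $A(\epsilon')^{-1}A(\epsilon)$. These upper and lower triangular matrices generate $SL(2,\mathbb R)$. So $f$ would be constant, although it is homogeneous of degree $2i\omega$. The same argument gives $\Lambda''(s)>0$. Indeed, $\Lambda''(s)=0$ requires $\ln(\|Ax\|^2/\|x\|^2)$ to be a constant plus a coboundary \cite{HH}, and exponentiation would produce such an $f$.

Since $A^{\rm T}=\sigma_3A\sigma_3$, where $\sigma_3={\rm diag}(1,-1)$, the eigenfunction for $s\ge0$ is
\begin{equation}
h_s(v)=\int|x_1v_1-x_2v_2|^{2s}\,d\mu_s(x).
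\label{h}
\end{equation}
We normalize $\mu_s$ by $\int h_s\,d\mu_s=1$, so that $h_0=1$. Formula (\ref{h}) makes sense for complex $v\neq0$ as well. There it is positive, jointly continuous in $(s,E,v)$, and still satisfies $\langle h_s(Av)\rangle=\kappa h_s(v)$ at $z=E$.

For complex $v$ and real $s$ in a bounded interval we have
\begin{equation}
\big\langle\|M_l(E)v\|^{2s}\big\rangle\le C\kappa^l\|v\|^{2s},\qquad\big\langle\|M_l(z)v\|^{2s}\big\rangle\le C_\delta\,e^{\delta l}\kappa^l\|v\|^{2s}.
\label{moments}
\end{equation}
The first bound follows from the real case, applied to $\re v$ and $\im v$ (for $s<0$, to the larger of the two). The second holds for any $\delta>0$ once $z$ is close enough to $E$. It follows from the first by cutting the product into long blocks of fixed length and using continuity in $z$. We fix $\lambda\in(0,1]$ with $\Lambda(-\lambda)<0$, and put $c=-\Lambda(-\lambda)/2\lambda$. By convexity,
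\begin{equation}
\kappa(s-\lambda)/\kappa(s)\le e^{-2\lambda c}\qquad(s\ge0).
\label{gain}
\end{equation}

Finally, $\mu_s$ defines a measure on solutions on a half-line. Let $f$ be an even function of $(u_0,u_{-1},\dots,u_{-l-1})$, homogeneous of degree $2s$. Put
\begin{equation}
[f]_s=\kappa^{-l}\int d\mu_s(x)\,\langle f(u)\rangle,
\label{bracket}
\end{equation}
where $u$ starts from $(u_{-l},u_{-l-1})=x$ and is propagated through $l$ random sites at energy $E$. The value does not change when $l$ is increased. By Kolmogorov's extension theorem, $[\,\cdot\,]_s$ is the integral over a finite measure on sequences $(u_n)_{n\le0}$ with $u_0^2+u_{-1}^2=1$. For $s\ge0$ these sequences decay exponentially, by (\ref{moments}) and (\ref{gain}).

\section{Integrating out two site energies\label{exact}}

We first express $\Gamma$ and $\tau$ through the norm $\|\psi\|^2=\sum_{n=1}^N|\psi_n|^2$, with $(\psi_1,\psi_0)$ equal to the corresponding vector (\ref{vectors}). By (\ref{schr}),
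\begin{equation}
\im(\psi_{n-1}\bar\psi_n)-\im(\psi_n\bar\psi_{n+1})=\tfrac12\Gamma|\psi_n|^2 .
\label{current}
\end{equation}
Summation over $n$ gives the width. For the delay, differentiation of (\ref{schr}) with respect to $E$ gives $\psi_0\partial_E\psi_1-\psi_1\partial_E\psi_0=\|\psi\|^2$. Thus
\begin{equation}
\Gamma=\frac{2\eta\im e^{ik(z)}}{\|\psi\|^2},\qquad\tau=\frac2J\|\psi\|^2+b,
\label{norm}
\end{equation}
where $b$ is a bounded nonrandom function of $\theta$ and $E$. In both problems, fixing the arguments of the density fixes $Y=\ln\|\psi\|^2$. We consider the range
\begin{equation}
aN\le Y\le N\Lambda'(s_1),\qquad N\to\infty,
\label{range}
\end{equation}
where the constant $a>0$ can be arbitrarily small and the constant $s_1$ arbitrarily large.

Each state is assigned to the bonds near its maximum, with weights
\begin{equation}
w_j(\psi)=\frac{(p_j-p_*/2)_+}{\sum_n(p_n-p_*/2)_+},\qquad p_n=|\psi_n\psi_{n+1}|,\quad p_*=\max_np_n\quad(1\le n<N).
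\end{equation}
The weights add up to one. To compute the contribution of the bond $j$, we fix all site energies except $\epsilon_j$ and $\epsilon_{j+1}$. Let $u_n$, $n\le j$, be the solution with $(u_1,u_0)=v$, where $v$ is one of the vectors (\ref{vectors}). Let $\chi_n$, $n>j$, be the solution with $(\chi_N,\chi_{N+1})=(1,0)$. Define
\begin{equation}
m_-=\frac{u_{j-1}}{u_j},\quad m_+=\frac{\chi_{j+2}}{\chi_{j+1}},\quad\alpha=\sum_{n=1}^j\Big|\frac{u_n}{u_j}\Big|^2,\quad\beta=\sum_{n=j+1}^N\Big|\frac{\chi_n}{\chi_{j+1}}\Big|^2 .
\end{equation}
A state with $w_j>0$ has the form $\psi_n=u_n$ for $n\le j$ and $\psi_n=ru_j\chi_n/\chi_{j+1}$ for $n>j$, where $r=\psi_{j+1}/\psi_j$. It solves (\ref{schr}) exactly when
\begin{equation}
\epsilon_j=z+m_-+r,\qquad\epsilon_{j+1}=z+m_++1/r .
\label{eps}
\end{equation}
By (\ref{current}) and (\ref{norm}), these energies are real and the norm has its prescribed value if and only if
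\begin{equation}
|u_j|^2(\alpha+\beta|r|^2)=e^Y,\qquad\im r=-\tfrac12\Gamma\beta|r|^2 ,
\label{r}
\end{equation}
with $\Gamma=0$ in the scattering problem. These equations determine $r$ up to the sign of its real part.

The degenerate case $\re r=0$ does not occur. Indeed, (\ref{schr}) implies $|\psi_{n+1}^2-\psi_{n-1}^2|\le C(p_{n-1}+p_n)$. Since $\psi_1,\psi_2=O(1)$ while $\max|\psi_n|^2\ge e^Y/N$, summation gives
\begin{equation}
\max_n|\psi_n|^2\le C\sum_np_n .
\label{tele}
\end{equation}
If $w_j>0$, the right side is at most $CNp_j$. Hence $|r|\ge1/CN$ and $|\im r|\le C\Gamma N^3$. In the range (\ref{range}) this implies $|\re r|\ge|r|/2$ for large $N$.

For resonances we now change variables from $(\epsilon_j,\epsilon_{j+1})$ to $z$. Differentiating (\ref{eps}), and using the Wronskian identity for $dm_\pm/dz$, we obtain
\begin{equation}
d\epsilon_j+r^2d\epsilon_{j+1}=D\,dz,\qquad D=\frac1{u_j^2}\Big(\sum_{n=1}^N\psi_n^2+\frac{du_0}{dz}\Big).
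\label{D}
\end{equation}
Therefore $d\epsilon_jd\epsilon_{j+1}=|D|^2\,dE\,d\Gamma/(2|\im r^2|)$, where $|\im r^2|=\Gamma\beta|r|^2|\re r|$. Multiple resonances correspond to $D=0$, and have probability zero by Sard's theorem.

For scattering we change variables to $(\theta,r)$ and then to $(\theta,\tau)$. The Wronskian of $u$ and $\partial_\theta u$ has modulus $J/2$, so $|\partial_\theta m_-|=J/2u_j^2$. Also $|\partial\tau/\partial r|=4u_j^2\beta|r|/J$. Hence $d\epsilon_jd\epsilon_{j+1}=J^2\,d\theta\,d\tau/(8u_j^4\beta|r|^3)$.

Both problems thus lead to the same functional,
\begin{equation}
G_j=\sum_r w_j(\psi)\,q(\epsilon_j)\,q(\epsilon_{j+1})\,\frac{|D|^2}{2\beta|r|^2|\re r|}.
\label{G}
\end{equation}
The sum runs over the solutions of (\ref{r}), if any, and $\epsilon_j,\epsilon_{j+1}$ are given by (\ref{eps}). In the scattering problem the term $du_0/dz$ is omitted from $D$. We arrive at the exact expressions
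\begin{equation}
\Gamma\langle\rho(E,\Gamma)\rangle=\sum_{j=1}^{N-1}\langle G_j\rangle_{v=v_{\rm out}(z)},\qquad(\tau-b)^2P(\theta,\tau)=\sum_{j=1}^{N-1}\langle G_j\rangle_{v=v_\theta}.
\label{KR}
\end{equation}
Pointwise statements about the two densities will refer to these expressions.

\section{Growth of solutions at a slightly complex energy\label{growth}}

To average (\ref{G}) we need the local distribution of $M_n(z)v$, including its large deviations. Let $0\le s\le s_1$, $C^{-1}\le\|v\|\le C$ and $|z-E|\le Ce^{-an}$. Let $\Phi$ be a Lipschitz function with compact support in $\mathbb C^2\setminus\{0\}$, which does not depend on the overall phase of its argument. We shall show that, as $n\to\infty$,
\begin{equation}
\kappa^{-n}e^{sY}\big\langle\Phi\big(e^{-Y/2}M_n(z)v\big)\big\rangle=h_s(v)\,g_n(Y)\int dt\,e^{-st}\!\int d\mu_s(x)\,\Phi(e^{t/2}x)+o\big(\bar g_n(Y)\big),
\label{LLT}
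\end{equation}
uniformly in $s,v,z$ and in all real $Y$. Here
\begin{equation}
g_n(Y)=\frac{e^{-(Y-n\Lambda')^2/2n\Lambda''}}{\sqrt{2\pi n\Lambda''}},\qquad\bar g_n(Y)=\frac{\sqrt{n+1}}{n+1+(Y-n\Lambda')^2},
\end{equation}
and $\kappa,\Lambda',\Lambda''$ are taken at $s$. For $|Y|>Cn$ the left side of (\ref{LLT}) vanishes and $g_n=o(\bar g_n)$. For other $Y$ we have $\bar g_n\ge n^{-3/2}/C$, so errors smaller than every power of $n$ may be dropped.

\emph{Real vector and real energy.} This is the usual local limit theorem \cite{LP,HH,XGL}. Take first $\Phi(e^{t/2}x)=e^{st}\varphi(t)f(x)$, with a compactly supported Fourier transform $\hat\varphi$. The left side of (\ref{LLT}) equals
\begin{equation}
\int\frac{d\omega}{2\pi}\,\hat\varphi(\omega)\,e^{-i\omega Y}\kappa(s)^{-n}(\mathcal L^n_{s+i\omega}f)(v).
\end{equation}
Away from $\omega=0$ the integrand is exponentially small, by Section \ref{model}. Near $\omega=0$ we keep the dominant eigenvalue and expand $\Lambda(s+i\omega)$ to second order. This gives the main term of (\ref{LLT}) with an error $o(n^{-1/2})$. A compactly supported $\varphi$ is handled by bounding it above and below by functions of the first kind, and a general $\Phi$ by sums of products.

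The argument is uniform for $s$ in any bounded real interval, with the normalized positive eigenfunction in place of $h_s$ when $s<0$. Applying it at $s\pm n^{-1/2}$, we see that the left side of (\ref{LLT}) is at most $Cn^{-1/2}\exp(-|Y-n\Lambda'|/\sqrt n)$ in modulus. This improves the error to $o(\bar g_n)$.

\emph{Complex vector and real energy.} Put $V_i=M_i(E)v$, and let $M_{i,l}=M_i(E)M_l(E)^{-1}$. Choose orthonormal bases whose first vectors are $V_i/\|V_i\|$. In these bases each transfer matrix is triangular, with a bounded off-diagonal element and with diagonal elements of modulus $(\|V_{i+1}\|/\|V_i\|)^{\pm1}$. Multiplying the matrices out gives
\begin{equation}
\|M_{p,l}\|\le C\|V_p\|\,\|V_l\|\sum_{i=l}^p\|V_i\|^{-2}.
\label{QR}
\end{equation}
Successive conditioning, together with (\ref{moments}) and (\ref{gain}), gives
\begin{equation}
\big\langle\|V_p\|^{2s}\,(\|V_l\|/\|V_i\|)^{2\lambda}\big\rangle\le C\kappa^pe^{-2\lambda c(i-l)},\qquad l\le i\le p .
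\label{dip}
\end{equation}
The assumptions on $\Phi$ imply, for $\|V'\|\le\|V\|$,
\begin{equation}
e^{sY}\big|\Phi(e^{-Y/2}V)-\Phi(e^{-Y/2}V')\big|\le C\|V\|^{2s}\min\big(1,\|V-V'\|/\|V\|\big).
\label{lip}
\end{equation}

Let $m=\lfloor n^{1/4}\rfloor$. Up to a phase, $V_m=x+ix'$ with real orthogonal vectors $x,x'$ and $\|x\|\ge\|x'\|$. The area $\|x\|\|x'\|$ is conserved by the transfer matrices, so $\|x'\|\le C/\|V_m\|$. By (\ref{QR}),
\begin{equation}
\|M_{p,m}x'\|\le\Delta_p\|V_p\|,\qquad\Delta_p=C\sum_{i=m}^p\|V_i\|^{-2}.
\end{equation}
Since $\min(1,\Delta_p)\le C\sum_i\|V_i\|^{-2\lambda}$, Eq.~(\ref{dip}) yields
\begin{equation}
\big\langle\|V_p\|^{2s}\min(1,\Delta_p)\big\rangle\le C\kappa^pe^{-2\lambda cm}.
\label{real}
\end{equation}
By (\ref{lip}) and (\ref{real}) with $p=n$, we may replace $V_n$ in (\ref{LLT}) by the real vector $M_{n,m}x$. We then apply the real case, conditionally on the first $m$ sites. The shifts of $n$ and $Y$ are $O(m)=o(\sqrt n)$, so they change $g_n$ only by $o(\bar g_n)$. The resulting prefactor is $\kappa^{-m}\langle h_s(x)\rangle$. By (\ref{real}) with $p=m$ and the continuity of $h_s$, it differs by $o(1)$ from $\kappa^{-m}\langle h_s(V_m)\rangle=h_s(v)$.

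\emph{Complex energy.} Put $\tilde V_i=M_i(z)v$. We say that a dip occurs at step $i$ if $\|V_l\|^2>e^{an/2}\|V_i\|^2$ for some $l<i$. Up to and including the first dip, (\ref{QR}) gives $\|M_{i,l}\|\|V_l\|\le Cne^{an/2}\|V_i\|$. By variation of constants, the relative errors $\delta_i=\|\tilde V_i-V_i\|/\|V_i\|$ satisfy
\begin{equation}
\delta_i\le Cne^{an/2}|z-E|\sum_{l<i}(1+\delta_l),
\end{equation}
and hence $\delta_i\le Cn^2e^{-an/2}$. If there is no dip, (\ref{lip}) allows us to replace $\tilde V_n$ by $V_n$. If the first dip occurs at step $p$, then $\|\tilde V_p\|\le2\|V_p\|$, and we apply (\ref{moments}) to the remaining sites. Chebyshev's inequality and (\ref{dip}) with $i=p$, summed over $l$ and $p$, give
\begin{equation}
\big\langle(\|\tilde V_n\|^{2s}+\|V_n\|^{2s})\,\mathbf 1_{\rm dip}\big\rangle\le C_\delta\,n^2e^{\delta n-\lambda an/2}\kappa^n .
\end{equation}
For $\delta=\lambda a/4$ this is negligible, which completes the proof of (\ref{LLT}).

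We also need to know that the solution grows during its last steps. Let $S_n=\ln\|\tilde V_n\|^2$. Equation (\ref{LLT}) implies
\begin{equation}
\Prob(|S_n-Y|\le2)\le C\kappa^ne^{-sY}\bar g_n(Y).
\label{local}
\end{equation}
The increment $S_n-S_{n-l}$ lies in an interval $[t,t+1)$ with integer $|t|\le Cl$. By (\ref{moments}), the conditional probability of such an interval, given the first $n-l$ sites, is at most $C_\delta e^{\delta l}\kappa(s-\lambda)^le^{-(s-\lambda)t}$. We multiply this by the bound (\ref{local}) for $S_{n-l}$ near $Y-t$, use $\bar g_{n-l}(Y-t)\le Cl^2\bar g_n(Y)$, and sum over $t\le cl$. With (\ref{gain}) and $\delta=\lambda c/4$, the result is
\begin{equation}
\Prob\big(|S_n-Y|\le1,\ S_n-S_{n-l}<cl\big)\le Ce^{-\lambda cl/2}\,\kappa^ne^{-sY}\bar g_n(Y),\qquad1\le l\le n .
\label{decay}
\end{equation}
Without any condition on $S_n$, the bound (\ref{moments}) at $s=-\lambda$ gives directly
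\begin{equation}
\Prob(S_n-S_{n-l}<cl)\le Ce^{-\lambda cl/2}.
\label{decay0}
\end{equation}

\section{Density of narrow resonances\label{dor}}

We return to (\ref{G}) and put $n=j-1$, $d=N-j$. The estimates of the previous section apply to $u$. By reflection they also apply to $\chi$, which is independent of $u$.

First we show that extended profiles are unimportant. Fix a large constant $R_0$. Let $R\ge R_0$ be the smallest integer such that, for both $u$ and $\chi$, the quantity $S$ increases by at least $cl$ over the last $l$ steps towards the bond, for all available $l\ge R$. Then
\begin{equation}
\sum_ip_i\le(2R+1)p_*+Ce^{-cR}\max|\psi_i|^2,\qquad\|\psi\|^2\le CR\max|\psi_i|^2 .
\end{equation}
If $G_j\ne0$, we combine this with (\ref{tele}) and $p_*\le2p_j$, and obtain $\max|\psi_i|^2\le CRp_j$. Thus both $|\psi_j|$ and $|\psi_{j+1}|$ exceed $\max|\psi_i|/CR$. It follows that $|r|\ge1/CR$ and $|D|\le CR^3$, and that
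\begin{equation}
G_j\le CR^9,\qquad Y-\ln(CR^3)\le S_n\le Y .
\label{bounds}
\end{equation}
Since $R\le N$ and $S_n\le Cj$, only the bonds with $j\ge c_0N$ contribute, where $c_0>0$ is a small constant. If $R=l+1>R_0$, the growth condition fails at $l$, for $u$ or for $\chi$. Equations (\ref{local})--(\ref{decay0}) and (\ref{bounds}) then give
\begin{equation}
\langle G_j\mathbf 1_{R>R_1}\rangle\le C\kappa^ne^{-sY}\bar g_n(Y)\sum_{l\ge R_1}l^Ce^{-\lambda cl/2}.
\label{UI}
\end{equation}

Next we take the limit. Consider any sequence with $N\to\infty$ and $j\ge c_0N$, along which $E$, $s$, $v$, $d\in\mathbb N\cup\{\infty\}$ and $g_n/\bar g_n$ all converge. Relabel the sites $j,j+1$ as $0,1$, and regard the profiles as elements of $\ell^2$, up to a phase. Multiply the law of $e^{-Y/2}u$ by $\kappa^{-n}e^{sY}/\bar g_n$. This measure converges weakly to
\begin{equation}
\Phi\mapsto h_s(v)\lim\frac{g_n}{\bar g_n}\;\Big[\int dt\,e^{-st}\,\Phi(e^{t/2}u)\Big]_s ,
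\label{limit}
\end{equation}
on test functions supported where $|S_n-Y|$ is bounded. For functions of the last $l$ sites this is (\ref{LLT}), applied at step $n-l$. Tightness in $\ell^2$ is supplied by (\ref{decay}).

The normalized profile $\chi$ also converges in law. For finite $d$ the limit is the solution on $d$ sites at energy $E$. For $d=\infty$ it is the mirror image of $[\,\cdot\,]_0$, by (\ref{decay0}) and by (\ref{LLT}) at $s=0$, integrated over $Y$.

In the limit, $\Gamma=0$, the profiles are real, and the bounded term $du_0/dz$ in (\ref{D}) drops out. The values $u_0$ and $\chi_1$ are almost surely nonzero. The scale $t$ in (\ref{limit}) has a density, and by (\ref{r}) so does $r$. Hence the threshold $r=0$ and the discontinuities of $q$ have measure zero, and $G_j$ is continuous at almost every limit point. We may therefore pass to the limit in a truncated $G_j$, and remove the truncation with (\ref{bounds}) and (\ref{UI}).

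For the unscaled glued profile, Eq.~(\ref{r}) reads $e^t\|\psi\|^2=1$. Thus $e^{-st}=\|\psi\|^{2s}$ and $|dt|=2\beta|r\,dr|/D$, with $D=\|\psi\|^2/\psi_0^2$. We obtain
\begin{gather}
\langle G_j\rangle=\kappa^ne^{-sY}\big\{h_s(v)\,\gamma_d(s)\,g_n(Y)+o(\bar g_n(Y))\big\},
\label{Gj}\\
\gamma_d(s)=\Big[\Big\langle\int_{-\infty}^\infty dr\;q(E+m_-+r)\,q(E+m_++1/r)\,\frac{w_0(\psi)\|\psi\|^{2+2s}}{\psi_1^2}\Big\rangle_\chi\Big]_s .
\label{gamma}
\end{gather}
This holds, with finite $\gamma_d$, along every convergent sequence of parameters. By a diagonal argument, $\gamma_d(s)$ is continuous on the compact set of $(E,s,d)$, which includes $d=\infty$. Consequently (\ref{Gj}) is uniform in all the parameters.

The auxiliary weights $w_j$ can now be eliminated. For an even $f\ge0$, homogeneous of degree $2+2s$, define
\begin{equation}
\Pi_i(f)=\Big[\Big\langle q\Big(E+\frac{\psi_{i-1}+\psi_{i+1}}{\psi_i}\Big)\frac{f(\psi)}{\psi_i^2}\Big\rangle\Big]_s .
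\end{equation}
Here the profile up to site $i$ is distributed according to (\ref{bracket}), and it is continued by the random solution which obeys the boundary condition on the right. Replace $w_0\|\psi\|^{2+2s}$ in (\ref{gamma}) by $f$. Taking $E+m_++1/r$ as the integration variable gives $\Pi_0(f)$. Taking $E+m_-+r$ instead adds one random site to the left part, and gives $\kappa\Pi_1(f)$. The same holds for every bond, so $\Pi_i=\kappa\Pi_{i+1}$.

For finite $d$ it follows that $\kappa^{-d}\gamma_d=\Pi_d(w_0\|\psi\|^{2+2s})$. We move the origin to the last site and use $\sum_{d\ge1}w_{-d}=1$. For $s>0$ this gives
\begin{equation}
K(s)\equiv s\sum_{d\ge1}\kappa^{-d-1}\gamma_d(s)=\frac s\kappa\Big[q\Big(E+\frac{u_{-1}}{u_0}\Big)\frac{\|u\|^{2+2s}}{u_0^2}\Big]_s .
\label{K}
\end{equation}
For $s=0$ and $d=\infty$ the measure $\Pi_i\equiv\Pi$ is translation invariant, and therefore
\begin{equation}
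\gamma_\infty(0)=\sum_i\Pi(w_0\psi_i^2)=\sum_i\Pi(w_{-i}\psi_0^2)=\Pi(\psi_0^2)=\langle q(E+m+m')\rangle=\nu(E).
\label{nu}
\end{equation}
Here $m,m'$ are independent copies of $x_2/x_1$ under $\mu_0$. The last equality is the familiar result of averaging the local density of states over the energy of its own site. Both (\ref{K}) and (\ref{nu}) are positive, because $\mu_s$ has full support. Since $s\sum_d\kappa^{-d}\to\xi/2$ as $s\to0$, the function $K$ is continuous on $[0,s_1]$, with $K(0)=\nu\xi/2$.

It remains to sum (\ref{Gj}) over $j$. So far $s$ was arbitrary. We now choose
\begin{equation}
s=0\quad\text{if }Y\le2N/\xi,\qquad\qquad\Lambda'(s)=Y/N\quad\text{if }Y>2N/\xi .
\label{s}
\end{equation}
Let $Q(\zeta)=\frac12{\rm erfc}(\zeta/\sqrt2)$. In the first case $\sum_n\bar g_n=O(1)$, so the total error is $o(1)$. The Gaussian $g_n$ is spread over about $\sqrt N$ values of $n$, so $\gamma_d$ may be replaced by $\nu$. What is left is a Riemann sum, equal to $(\nu\xi/2)\,Q\big((Y-2N/\xi)/\sqrt{N\Lambda''(0)}\big)+o(1)$, and here $Q\ge\frac12$.

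In the second case $Y-n\Lambda'=(d+1)\Lambda'$. Put $\zeta=s\sqrt{N\Lambda''(s)}$ and take out the factor $\kappa^Ne^{-sY}$. Then $\sum_d\kappa^{-d}\bar g_n\le C/(1+\zeta)$, which is of the order of $e^{\zeta^2/2}Q(\zeta)$. It suffices to consider sequences along which $s$ converges. If the limit is positive, the sum is dominated by bounded $d$, and (\ref{K}) gives $h_s(v)K(s)/(\zeta\sqrt{2\pi})$. If $s\to0$, any bounded set of $d$ is negligible, and $\gamma_d$ may again be replaced by $\nu$. The sum is then asymptotic to
\begin{equation}
\frac{\nu\xi}2\int_0^\infty\frac{dt}{\sqrt{2\pi}}\,e^{-\zeta t-t^2/2}=K(0)\,e^{\zeta^2/2}Q(\zeta).
\end{equation}
Since $e^{\zeta^2/2}Q(\zeta)\sim1/(\zeta\sqrt{2\pi})$ at large $\zeta$, all the cases are described by the function
\begin{equation}
\mathcal F_N(Y)=\begin{cases}\dfrac{\nu\xi}2\,Q\Big(\dfrac{Y-2N/\xi}{\sqrt{N\Lambda''(0)}}\Big),&Y\le2N/\xi,\\[3mm]
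K(s)\,e^{N\Lambda(s)-sY}\,e^{\zeta^2/2}Q(\zeta),&Y\ge2N/\xi .\end{cases}
\label{profile}
\end{equation}
A bounded shift $y$ of $Y$ changes $s$ by $O(1/N)$, and multiplies $\mathcal F_N$ by $e^{-sy}(1+o(1))$. In particular, in (\ref{norm}) we may drop $b$ and replace $k(z)$ by $k$.

Equation (\ref{KR}) now yields our main result. \emph{For any site distribution $q$ as in Section \ref{model} and any coupling $\eta>0$,}
\begin{align}
\langle\rho(E,\Gamma)\rangle&\simeq\frac{h_s(v_{\rm out})}\Gamma\,\mathcal F_N(Y),&Y&=\ln\frac{2J}\Gamma,\label{mainrho}\\
P(\theta,\tau)&\simeq\frac{h_s(v_\theta)}{\tau^2}\,\mathcal F_N(Y),&Y&=\ln\frac{J\tau}2 .\label{mainP}
\end{align}
\emph{Here $s$ is given by (\ref{s}), and $\simeq$ means that the ratio tends to one as $N\to\infty$, uniformly in the range (\ref{range}), in $\theta$, and for $E$ in compact subsets of the band.}

Three regimes are contained in (\ref{mainrho}). For $2N/\xi-Y\gg\sqrt N$ we recover the law $\nu\xi/2\Gamma$. For $Y-2N/\xi=O(\sqrt N)$ this law is cut off according to
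\begin{equation}
\langle\rho(E,\Gamma)\rangle\simeq\frac{\nu\xi}{4\Gamma}\,{\rm erfc}\,\frac{\ln(1/\Gamma)-2N/\xi}{\sqrt{2N\Lambda''(0)}} .
\end{equation}
For $Y-2N/\xi\gg\sqrt N$ we obtain the tail
\begin{equation}
\langle\rho(E,\Gamma)\rangle\simeq\frac{h_s(v_{\rm out})K(s)}{\Gamma\,s\sqrt{2\pi N\Lambda''(s)}}\,e^{-NI},\qquad I=s\Lambda'(s)-\Lambda(s).
\label{tail}
\end{equation}
The rate $I$ is not a quadratic function of $Y/N$ on any interval. If it were, $\Lambda$ would be quadratic on an interval, and by analyticity everywhere. This is incompatible with $\Lambda''>0$ and the bound $\Lambda(s)\le Cs$ for $s\geq 0$. The tail is therefore not log-normal at any fixed strength of the disorder.

\section{Resonances and delay times beyond weak coupling\label{relation}}

The same function $\mathcal F_N$ enters (\ref{mainrho}) and (\ref{mainP}), and its arguments coincide at $\tau=4/\Gamma$. By (\ref{vectors}) and (\ref{h}),
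\begin{equation}
\int_0^{2\pi}h_s(v_\theta)\,d\theta=2h_s(v_{\rm out})\int_0^\pi|\cos\phi|^{2s}d\phi=2B(s+\tfrac12,\tfrac12)\,h_s(v_{\rm out}).
\end{equation}
Integration of (\ref{mainP}) over $\theta$ thus proves Eq.~(\ref{beta}), uniformly in the range (\ref{range}), with both sides taken at the same coupling. The disorder, the coupling and the length enter this relation only through $s$. This number can itself be read off the delay time distribution, which by (\ref{mainP}) behaves locally as $\tau^{-2-s}$.

We can also express the DOR at coupling $\eta$ through the delay times at perfect coupling, as in (\ref{GS}). For $\eta=1$ we have $J=\sin k$ and $v_\pi=(\sin k,0)$. Let $T'$ be bounded away from $0$ and $\infty$. Equation (\ref{mainP}) and the shift property of $\mathcal F_N$ give
\begin{equation}
\Big(\frac{T'}\Gamma\Big)^2P^{(1)}\Big(\pi,\frac{T'}\Gamma\Big)\simeq\Big(\frac{4\eta\sin^2k}{T'}\Big)^sh_s\big((1,0)\big)\,\mathcal F_N\Big(\ln\frac{2\eta\sin k}\Gamma\Big).
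\end{equation}
Comparison with (\ref{mainrho}) shows that, for any coupling,
\begin{equation}
\langle\rho(E,\Gamma)\rangle\simeq\frac{T_s^2}{\Gamma^3}P^{(1)}\Big(\pi,\frac{T_s}\Gamma\Big),\qquad T_s=4\eta\sin^2k\left(\frac{\int|x_1|^{2s}d\mu_s}{\int|x_1-\eta e^{ik}x_2|^{2s}d\mu_s}\right)^{1/s}.
\label{Ts}
\end{equation}
At $s=0$ the quantity $T_s$ is defined as a limit. The limit is finite and positive, because $|x_1-\eta e^{ik}x_2|$ is bounded below and the eigenmeasure equation gives $\mu_s(|x_1|<\delta)\le C\delta$.

For $\eta\to0$, both $T_s$ and the transmission coefficient $T=4\eta\sin^2k/|1-\eta e^{2ik}|^2$ reduce to $4\eta\sin^2k$, and (\ref{Ts}) becomes (\ref{GS}). At finite coupling, $T_s$ takes the place of the fitted constant of \cite{GS}.

It is instructive to compare (\ref{Ts}) with the weak disorder results. This comparison is only formal, since our error estimates are not uniform as $\xi\to\infty$. The random phase approximation amounts to taking $x=(\cos\phi,\cos(\phi+k))$ with uniformly distributed $\phi$. It gives $T_0=T$, in agreement with the shift of the cutoff by a factor $T$ found in \cite{Fyo}. For $\eta=1$ it gives $T_s=4[B(s+\frac12,\frac12)/\pi]^{1/s}$, which grows from $1$ to $4$ as one moves into the tail. The value $2.7$, fitted in \cite{GS} for chains of moderate length, lies between these limits.

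\section{The limit of strong disorder\label{strong}}

Let $\epsilon$ be uniformly distributed in $(-W/2,W/2)$, and let $W\to\infty$ after $N\to\infty$. On the one hand, $\|A\|\le|\epsilon-E|+1$. On the other hand, if $|\epsilon_n-E|\ge2$ and $|u_n|\ge|u_{n-1}|$, then $|u_{n+1}|\ge(|\epsilon_n-E|-1)|u_n|\ge|u_n|$. Hence, for $s\ge0$,
\begin{equation}
\big\langle(|\epsilon-E|-1)^{2s}\,\mathbf 1_{|\epsilon-E|\ge2}\big\rangle\le\kappa(s)\le\big\langle(|\epsilon-E|+1)^{2s}\big\rangle .
\end{equation}
It follows that $\Lambda(s)-2s\ln(W/2)\to-\ln(1+2s)$. By convexity the first derivatives also converge for $s>0$. We parametrize the tail by $Y=2N[\ln(W/2)-y]$, with $0<y<1$. Then $1+2s\to1/y$, and the rate in (\ref{tail}) becomes
\begin{equation}
I=y-1-\ln y .
\label{rate}
\end{equation}

In the same variables, the log-normal tail of \cite{GS} has $I=(1-y)^2/2$. This is only the first term in the expansion of (\ref{rate}) around $y=1$, and it overestimates the DOR by a factor exponential in $N$. At $y=\frac12$, for instance, it gives $I=\frac18$ instead of $\ln2-\frac12$. The difference arises because the Gaussian approximation for $\sum_n\ln|\epsilon_n|$, used in \cite{GS}, does not extend to deviations of order $N$. Cram\'er's theorem, applied to the same sum, reproduces (\ref{rate}).

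The effective coupling also simplifies. The direction of $Ax$ can have a second component larger than $\delta$ only if $\|Ax\|<1/\delta$. The fraction of $\mu_s$ carried by $|x_2|>\delta$ is therefore at most $\delta^{-2s}/\kappa(s)$, which tends to zero for any $s>0$. Thus $T_s\to4\eta\sin^2k$ at every coupling. At the band center and for an ideal contact, $T_s\to4$ while $T=1$. The uncorrected relation (\ref{GS}) would then overestimate the DOR by the factor $4^s$.

\section{Conclusion}

We have found the density of exponentially narrow resonances in a finite Anderson chain, and the distribution of exponentially long delay times, without assuming weak disorder or weak coupling. Both are given by one function $\mathcal F_N$, multiplied by the eigenfunction of the transfer operator evaluated on the boundary condition. The relations (\ref{beta}) and (\ref{Ts}) follow from this factorization.

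The quantities $\Lambda$, $h_s$ and $K$ do not depend on the length and are determined by the transfer operator at a real energy, although in general they are not elementary functions. The derivation uses the boundedness of the site energies and the exponential smallness of $\Gamma$. It does not cover continuous potentials, unbounded disorder or broad resonances.

\end{document}
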